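\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rem}[theorem]{\it Remark}
\newenvironment{remark}{\begin{rem}\rm}{\end{rem}}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OOO}{\mathcal O}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Km}{\operatorname{Km}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\et}{\text{\rm\'et}}
\newcommand{\dual}{^{\vee}}

\begin{document}

\title[Zero-cycles on supersingular $K3$ surfaces]
{Zero-cycles and correspondences on supersingular $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

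\begin{abstract}
We prove Bloch's conjecture with integer coefficients for correspondences between supersingular $K3$ surfaces, in every characteristic $p$ and for every Artin invariant. The torsion order of such a surface is exactly $p$. As an application, we show that for odd $p$ at most two supersingular $K3$ surfaces share an integral Chow motive, and that this bound is attained.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a $K3$ surface over an algebraically closed field $k$ of characteristic $p>0$. Suppose that $X$ is supersingular, that is, its Picard lattice $S_X$ has rank $22$. Then $S_X\dual/S_X\cong(\Z/p\Z)^{2\sigma}$, where $\sigma=\sigma_X$ is the Artin invariant and $1\le\sigma\le 10$.

A conjecture of Artin, Rudakov, Shafarevich and Shioda predicts that $X$ is unirational. In characteristic $2$ this was proved in \cite{RS2}, and Shimada \cite{Sh} deduced from his classification of rational double points that $X$ is then birational to an inseparable double plane with $21$ nodes. Zou \cite{Zou} has recently proved the conjecture for $\sigma\le 9$. The case where $\sigma=10$ and $p$ is odd is open, and \emph{we do not settle it}. We prove instead, for all $p$ and $\sigma$ and in the sharpest form, what unirationality predicts for zero-cycles.

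For a smooth projective surface $X$ and a field $L\supset k$, let $A_0(X_L)$ be the Chow group of zero-cycles of degree $0$ on $X_L$. The {\it torsion order} of $X$ is the least positive integer, if there is one, that kills $A_0(X_L)$ for all $L$ (\cite{CL,Kahn}). It divides the degree of any dominant rational map $\P^2\dashrightarrow X$.

For example, the double planes above have torsion order dividing $2$. Our first theorem says that every supersingular $K3$ surface behaves in this respect like a purely inseparable cover of $\P^2$ of degree $p$.

\begin{theorem}\label{thm:order}
Every supersingular $K3$ surface $X$ in characteristic $p$ has torsion order $p$. More precisely, let $D_1,\dots,D_{22}$ be a basis of $S_X$ with intersection matrix $M$, and let $(m_{ij})$ be the integer matrix $pM^{-1}$. Then, for any $x\in X(k)$,
$$
p\,[\Delta_X]=p\,[x\times X]+p\,[X\times x]+\sum m_{ij}\,[D_i\times D_j]
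$$
holds in the integral Chow group $\CH^2(X\times X)$.
\end{theorem}

Over the complex numbers, Bloch's conjecture \cite{Bloch} predicts that the action of a correspondence on the zero-cycles of degree $0$ of a regular surface is governed by its action on $2$-forms. For supersingular $K3$ surfaces the statement with rational coefficients is empty, because $A_0(X_L)$ is a torsion group. We show that it holds with integer coefficients.

\begin{theorem}\label{thm:bloch}
Let $X$ and $Y$ be supersingular $K3$ surfaces over $k$. For $\gamma\in\CH^2(X\times Y)$, the following are equivalent:
\begin{itemize}
\item[(i)] $\gamma^*:H^0(Y,\Omega^2_Y)\to H^0(X,\Omega^2_X)$ is zero.
\item[(ii)] $\gamma_*:A_0(X_L)\to A_0(Y_L)$ is zero for every field $L\supset k$.
\item[(iii)] $\gamma$ is a sum of external products of cycles on $X$ and on $Y$.
\end{itemize}
If these conditions fail, then $\sigma_X=\sigma_Y$, and $\gamma_*:A_0(X_L)\to A_0(Y_L)$ is bijective for every $L$. Composition of correspondences makes $A_0(X_{k(X)})$ a finite field, whose degree over $\F_p$ divides $2\sigma_X$.
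\end{theorem}

\begin{corollary}\label{cor:maps}
{\rm(1)} An automorphism of a supersingular $K3$ surface $X$, of any order, acts trivially on all the groups $A_0(X_L)$ if and only if it is symplectic.

{\rm(2)} A dominant rational map between supersingular $K3$ surfaces is separable if and only if its degree is prime to $p$.
\end{corollary}

With rational coefficients, all supersingular $K3$ surfaces over $k$ have the same Chow motive (see \cite{BY,Fakh}). The integral motive, in contrast, almost determines the surface.

\begin{theorem}\label{thm:motive}
{\rm(1)} Two supersingular $K3$ surfaces have isomorphic integral Chow motives if and only if some correspondence between them is non-zero on $2$-forms.

{\rm(2)} Let $p$ be odd. For a given $X$, there is, up to isomorphism, at most one supersingular $K3$ surface $Y\not\cong X$ with the same integral Chow motive. Such a $Y$ exists for all but finitely many $X$ with $\sigma_X=2$.
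\end{theorem}

We also obtain the integral crystalline Tate conjecture in codimension $2$ for most products $X\times Y$ (Corollary~\ref{cor:tate}).

\medskip
The vanishing of $A_0$ of a supersingular $K3$ surface over algebraically closed fields goes back to Fakhruddin \cite{Fakh}. That a regular $2$-form prevents the torsion order from being $1$ was observed by Totaro \cite{Totaro}. Kahn \cite{Kahn} determined the prime-to-$p$ part of the torsion order of a surface, and torsion motives of surfaces of order invertible in $k$ are studied in \cite{HN,Vishik}. In our situation only the $p$-part is present. The idea of making a rational decomposition of the diagonal \cite{BS} integral by controlling torsion cycles of codimension $2$ comes from \cite{ACP,Kahn,Voisin}. The new points are that the $p$-part is measured by the discriminant group of the Picard lattice (Theorem~\ref{thm:disc}, which is not restricted to $K3$ surfaces), and that Ogus's characteristic subspace \cite{O1} makes this group a simple object (Lemma~\ref{lem:schur}).

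In \S\ref{sec:prelim} we collect the known results that we use. In \S\ref{sec:disc} we compare correspondences with homomorphisms of discriminant groups and prove Theorem~\ref{thm:order}. Theorem~\ref{thm:bloch} is proved in \S\ref{sec:forms}, and Theorem~\ref{thm:motive} in \S\ref{sec:motives}.

\section{Preliminaries}\label{sec:prelim}

All Chow groups have integer coefficients. For $\gamma\in\CH^2(X\times Y)$ we put $\gamma_*(z)=\mathrm{pr}_{Y*}(\gamma\cdot\mathrm{pr}_X^*z)$. The transpose of $\gamma$ is $\gamma^t$, and $\gamma^*:=(\gamma^t)_*$.

\subsection{Torsion cycles of codimension $2$}

Let $Z$ be a smooth projective variety over $k$, let $\Omega^2_{Z,\mathrm{cl}}$ be the sheaf of closed $2$-forms, and let $C$ be the Cartier operator. There is an exact sequence of \'etale sheaves (\cite{Milne})
\begin{equation}\label{eq:log}
0\to\Omega^2_{Z,\log}\to\Omega^2_{Z,\mathrm{cl}}
\xrightarrow{\,1-C\,}\Omega^2_Z\to 0 .
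\end{equation}

\begin{theorem}[\cite{CSS} \S1, \cite{GS}]\label{thm:css}
For a prime $\ell\ne p$, the $\ell$-torsion subgroup of $\CH^2(Z)$ is a subquotient of $H^3_{\et}(Z,\mu_\ell^{\otimes2})$. The $p$-torsion subgroup of $\CH^2(Z)$ is a subquotient of $H^1_{\et}(Z,\Omega^2_{Z,\log})$. \qed
\end{theorem}

\subsection{The Picard lattice and the crystal of a supersingular $K3$ surface}\label{subsec:crystal}

Let $X$ be a supersingular $K3$ surface. We have $H^0(X,\Omega_X^1)=0$ by \cite{RS1}.

\begin{theorem}[\cite{Fakh}, \cite{BY}]\label{thm:A0}
For every algebraically closed field $L\supset k$, we have $A_0(X_L)=0$. \qed
\end{theorem}

For $p=2$ this follows from unirationality \cite{RS2}. For odd $p$, the rational motive of $X_L$ is that of a supersingular Kummer surface by \cite[\S6]{BY}, and the latter is unirational by \cite{Shioda}. In both cases $A_0(X_L)$ is torsion, and hence zero by the theorem of Roitman and Milne.

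We put $V_X:=S_X\dual/S_X$. It is an $\F_p$-vector space of dimension $2\sigma$ (\cite{Artin}), with the non-degenerate symmetric form $b(x,y):=p\,(x\cdot y)\bmod p$.

Let $W$ be the ring of Witt vectors of $k$, and put $H_X:=H^2_{\cris}(X/W)$. We use the following facts, which hold for all $p$ (see \cite[\S1]{O1}). The module $H_X$ is a unimodular $W$-lattice of rank $22$, and $H_X/pH_X=H^2_{\mathrm{dR}}(X/k)$. The first Chern class gives inclusions
$$
S_X\otimes W\subset H_X\subset S_X\dual\otimes W,
$$
and $S_X/pS_X\to H_X/pH_X$ is injective. The crystalline Frobenius is $p\varphi$, where $\varphi$ is the identity of $S_X\dual$ tensored with the Frobenius of $W$. By Mazur's theorem, $H_X\cap\varphi^{-1}H_X$ is the inverse image of the step $F^1$ of the Hodge filtration.

Hence the subspace
$$
K_X:=H_X/(S_X\otimes W)\subset V_X\otimes k
$$
has the following properties:
\begin{itemize}
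\item[(K1)] $K_X=K_X^\perp$, so that $\dim K_X=\sigma$.
\item[(K2)] $K_X\cap V_X=0$. Equivalently, $K_X$ contains no non-zero $\varphi$-stable subspace.
\item[(K3)] $K_X/(K_X\cap\varphi^{-1}K_X)=H^2_{\mathrm{dR}}(X/k)/F^1$. This is the line dual to $F^2=H^0(X,\Omega^2_X)$.
\end{itemize}

The next theorem is used only in \S\ref{sec:motives}.

\begin{theorem}[\cite{O1}, \cite{O2}, and \cite{BL} for $p=3$]\label{thm:ogus}
Let $p$ be odd.

{\rm(1)} If an isometry $V_X\to V_Y$ maps $K_X$ to $K_Y$, then $X\cong Y$.

{\rm(2)} An isometry of $S_X$ that preserves the ample cone and $K_X$ is induced by an automorphism of $X$.

{\rm(3)} We have $\sigma_X\le2$ if and only if $X$ is the Kummer surface of a supersingular abelian surface. There are infinitely many isomorphism classes with $\sigma_X=2$. \qed
\end{theorem}

\section{Correspondences and discriminant groups}\label{sec:disc}

We call a smooth connected projective surface $X$ {\it admissible} if
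\begin{itemize}
\item[(a)] $H^1(X,\OOO_X)=H^0(X,\Omega^1_X)=0$,
\item[(b)] $\Pic(X)$ is torsion-free, and
\item[(c)] $A_0(X_L)=0$ for every algebraically closed field $L\supset k$.
\end{itemize}
Supersingular $K3$ surfaces are admissible by \S\ref{subsec:crystal}. For an admissible surface, $S_X:=\Pic(X)$ is a non-degenerate lattice, and we again put $V_X:=S_X\dual/S_X$. By (c), all $k$-points of $X$ are rationally equivalent, and $A_0(X_L)$ is a torsion group for every field $L\supset k$.

In this section $X$ and $Y$ are admissible, $x\in X(k)$ and $y\in Y(k)$. Let $P(X,Y)\subset\CH^2(X\times Y)$ be the subgroup of sums of external products. It is generated by $[x\times Y]$, $[X\times y]$ and the classes $[D\times E]$ with $D\in S_X$ and $E\in S_Y$. We put
$$
\mathcal C(X,Y):=\CH^2(X\times Y)/P(X,Y).
$$

\begin{lemma}\label{lem:generic}
We have $\mathcal C(X,Y)\cong A_0(Y_{k(X)})$, so that $\mathcal C(X,Y)$ is a torsion group. A class $\gamma$ lies in $P(X,Y)$ if and only if $\gamma_*:A_0(X_L)\to A_0(Y_L)$ is zero for all $L$.
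\end{lemma}

\begin{proof}
The restriction $\CH^2(X\times Y)\to\CH_0(Y_{k(X)})$ is surjective. Its kernel is generated by the images of $\Pic(\widetilde D\times Y)$, where $\widetilde D$ runs through the normalizations of irreducible curves $D\subset X$. Since $H^1(Y,\OOO_Y)=0$, we have $\Pic(\widetilde D\times Y)=\Pic(\widetilde D)\oplus S_Y$. The kernel is therefore generated by $[x\times Y]$ and the classes $[D\times E]$. Dividing further by $[X\times y]$, we obtain
$$
\mathcal C(X,Y)\cong\CH_0(Y_{k(X)})/\Z[y]\cong A_0(Y_{k(X)}).
$$
This isomorphism maps $\gamma$ to $\gamma_*([\eta]-[x])$, where $\eta\in X(k(X))$ is the generic point. Hence a class that is zero on $A_0(X_{k(X)})$ lies in $P(X,Y)$. Conversely, each generator of $P(X,Y)$ kills all zero-cycles of degree $0$.
\end{proof}

In particular, composition of correspondences descends to the groups $\mathcal C(X,Y)$, and $\mathcal C(X,X)$ is a ring.

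\begin{lemma}\label{lem:free}
The group $\CH^2(X\times Y)$ is torsion-free.
\end{lemma}

\begin{proof}
Put $Z:=X\times Y$. For $\ell\neq p$, condition (b) and Poincar\'e duality show that $X$ and $Y$ have no cohomology of odd degree with coefficients in $\Z/\ell\Z$. Hence $H^3_{\et}(Z,\mu_\ell^{\otimes2})=0$.

By (a) and Serre duality, $X$ and $Y$ have no Hodge cohomology of odd total degree. The K\"unneth formula gives
$$
H^0(Z,\Omega^3_Z)=H^1(Z,\Omega^2_Z)=0.
$$
The sheaves in the exact sequence
$$
0\to\Omega^2_{Z,\mathrm{cl}}\to\Omega^2_Z\to d\,\Omega^2_Z\to0
$$
are coherent after push-forward by Frobenius, so their Zariski and \'etale cohomology groups agree. As $d\,\Omega_Z^2\subset\Omega_Z^3$ has no non-zero global section, we obtain
$$
H^0(Z,\Omega^2_{Z,\mathrm{cl}})=H^0(Z,\Omega^2_Z)
\quad\text{and}\quad
H^1(Z,\Omega^2_{Z,\mathrm{cl}})=0.
$$
Thus $C$ is a $p^{-1}$-linear endomorphism of the finite-dimensional space $H^0(Z,\Omega^2_Z)$, and $1-C$ is surjective on it because $k$ is algebraically closed. Now \eqref{eq:log} yields $H^1_{\et}(Z,\Omega^2_{Z,\log})=0$, and Theorem~\ref{thm:css} applies.
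\end{proof}

For $\gamma\in\CH^2(X\times Y)$, we define integers $d_1$ and $d_2$ by $\gamma_*[x]=d_1[y]$ and $\gamma_*[X]=d_2[Y]$, and put
$$
\nu(\gamma):=(d_1,\,d_2,\,\gamma_*|_{S_X})\in\Z^2\oplus\Hom(S_X,S_Y).
$$
The map $\nu$ is compatible with composition. Since $\gamma^*:S_Y\to S_X$ is adjoint to $\gamma_*$, the $\Q$-linear extension of $\gamma_*$ maps $S_X\dual$ into $S_Y\dual$. Let
$$
\bar\gamma:V_X\to V_Y
$$
be the induced homomorphism.

\begin{theorem}\label{thm:disc}
Let $X$ and $Y$ be admissible surfaces.

{\rm(1)} The map $\nu$ is injective.

{\rm(2)} The map $\gamma\mapsto\bar\gamma$ induces an injection $\mathcal C(X,Y)\hookrightarrow\Hom(V_X,V_Y)$.

{\rm(3)} The torsion order of $X$ is the exponent of $V_X$.
\end{theorem}

\begin{proof}
The map $\nu$ sends $[X\times y]$ to $(1,0,0)$, $[x\times Y]$ to $(0,1,0)$, and $[D\times E]$ to $(0,0,\,z\mapsto(z\cdot D)E)$. Since $S_X\otimes S_Y=\Hom(S_X\dual,S_Y)$, it restricts to an isomorphism
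\begin{equation}\label{eq:P}
P(X,Y)\;\cong\;\Z^2\oplus\Hom(S_X\dual,S_Y).
\end{equation}

Suppose that $\nu(\gamma)=0$. By Lemma~\ref{lem:generic}, we have $m\gamma\in P(X,Y)$ for some $m>0$. Then $m\gamma=0$ by \eqref{eq:P}, and $\gamma=0$ by Lemma~\ref{lem:free}. This proves (1).

We have $\bar\gamma=0$ if and only if $\gamma_*(S_X\dual)\subset S_Y$. By \eqref{eq:P} this means that $\nu(\gamma)\in\nu(P(X,Y))$, and by (1) it means that $\gamma\in P(X,Y)$. This proves (2).

By Lemma~\ref{lem:generic}, the torsion order of $X$ is the order of $[\Delta_X]$ in $\mathcal C(X,X)$. By (2), this is the additive order of the identity of $V_X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
The exponent of $V_X$ is $p$, because $\sigma\geq1$. Both sides of the asserted formula are mapped by $\nu$ to $(p,p,p\cdot\mathrm{id})$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:disc} applies also to every smooth unirational surface in $\P^3$.
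\end{remark}

\section{The action on $2$-forms}\label{sec:forms}

From now on, $X$ and $Y$ are supersingular $K3$ surfaces. We put
$$
\mathcal H(X,Y):=\{\,g\in\Hom(V_X,V_Y)\mid g(K_X)\subset K_Y\,\},
\qquad F_X:=\mathcal H(X,X).
$$
Here $g$ is extended $k$-linearly, so that it commutes with $\varphi$. By (K1), the adjoint $g^\dagger$ of $g\in\mathcal H(X,Y)$ with respect to the forms $b$ lies in $\mathcal H(Y,X)$. For $j\ge0$ we put
$$
K_X^{(j)}:=K_X\cap\varphi^{-1}K_X\cap\dots\cap\varphi^{-j}K_X .
$$
The basis in the next lemma is due to Ogus \cite[\S3]{O1}. We recall the argument, which is valid for $p=2$ as well.

\begin{lemma}\label{lem:basis}
We have $\dim K_X^{(j)}=\max(\sigma-j,0)$. Let $e_0$ span $K_X^{(\sigma-1)}$, and put $e_i:=\varphi^ie_0$. Then $e_0,\dots,e_{\sigma-1}$ is a basis of $K_X$, the vectors $e_0,\dots,e_{2\sigma-1}$ form a basis of $V_X\otimes k$, and $b(e_0,e_\sigma)\neq0$.
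\end{lemma}

\begin{proof}
By (K3), $K_X^{(j+1)}$ has codimension at most $1$ in $K_X^{(j)}$. If the two spaces are equal, then $K_X^{(j)}$ is $\varphi$-stable, and hence zero by (K2). This gives the dimensions.

The vectors $e_0,\dots,e_{\sigma-1}$ lie in $K_X$. If they were linearly dependent, their span would be $\varphi$-stable, contrary to (K2). The span of all the $e_i$ is $\varphi$-stable and contains $K_X$. Its orthogonal complement is $\varphi$-stable and lies in $K_X$, so it is zero. Hence $e_0,\dots,e_{2\sigma-1}$ is a basis.

Finally, $e_\sigma$ is orthogonal to $e_1,\dots,e_{\sigma-1}$ because $\varphi K_X$ is isotropic, and $e_\sigma\notin K_X=K_X^\perp$. Hence $b(e_0,e_\sigma)\ne0$.
\end{proof}

\begin{lemma}\label{lem:schur}
{\rm(1)} Every non-zero $g\in\mathcal H(X,Y)$ is an isomorphism with $g(K_X)=K_Y$.

{\rm(2)} The ring $F_X$ is a finite field, whose degree over $\F_p$ divides $2\sigma_X$. The formula $a\,e_0=\lambda(a)\,e_0$ defines an embedding $\lambda:F_X\hookrightarrow k$, and
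\begin{equation}\label{eq:adjoint}
\lambda(a)=\lambda(a^\dagger)^{p^{\sigma_X}} .
\end{equation}
\end{lemma}

\begin{proof}
We have $g(e_0)\neq0$, since the $e_i$ span $V_X\otimes k$. As $g(e_i)\in K_Y$ for $0\le i<\sigma_X$, the vector $g(e_0)$ lies in $K_Y^{(\sigma_X-1)}$. Lemma~\ref{lem:basis} then gives $\sigma_X\le\sigma_Y$. The same argument applied to $g^\dagger$ gives $\sigma_Y\le\sigma_X$. Thus $g(e_0)$ spans $K_Y^{(\sigma_Y-1)}$, and (1) follows from Lemma~\ref{lem:basis} for $Y$.

Taking $Y=X$, we see that $\lambda$ is an injective ring homomorphism. So the finite ring $F_X$ is a field, and $V_X$ is a vector space over it. Since $a\,e_i=\lambda(a)^{p^i}e_i$, the equality $b(a\,e_0,e_\sigma)=b(e_0,a^\dagger e_\sigma)$ gives \eqref{eq:adjoint}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bloch}]
The equivalence of (ii) and (iii) is Lemma~\ref{lem:generic}. By Theorem~\ref{thm:disc}, these conditions are equivalent to $\bar\gamma=0$.

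The crystalline class of $\gamma$ (\cite{Gros}) defines a $W$-linear map $\gamma_*:H_X\to H_Y$ that extends $\gamma_*:S_X\to S_Y$. Hence $\bar\gamma\in\mathcal H(X,Y)$, and we obtain an inclusion
\begin{equation}\label{eq:incl}
\mathcal C(X,Y)\subset\mathcal H(X,Y),
\end{equation}
under which transposition corresponds to $\dagger$. By (K3), the map $\gamma^*$ on $2$-forms is dual to the map
$$
K_X/K_X^{(1)}\to K_Y/K_Y^{(1)}
$$
induced by $\bar\gamma$. If $\bar\gamma=0$, this map is zero. If $\bar\gamma\neq0$, then $\sigma_X=\sigma_Y$ and this map is bijective by Lemma~\ref{lem:schur}. Thus (i) is also equivalent to $\bar\gamma=0$.

The ring $\mathcal C(X,X)\cong A_0(X_{k(X)})$ is a subring of the finite field $F_X$, and hence a subfield. If $\bar\gamma\neq0$, then $\gamma^t\circ\gamma$ and $\gamma\circ\gamma^t$ are non-zero in the fields $\mathcal C(X,X)$ and $\mathcal C(Y,Y)$. They therefore act bijectively on $A_0(X_L)$ and $A_0(Y_L)$, and so $\gamma_*$ is bijective.
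\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:maps}]
For (1), apply Theorem~\ref{thm:bloch} to the difference of the graph and the diagonal.

For (2), let $\Gamma$ be the closure of the graph of a dominant rational map $f:X\dashrightarrow Y$. Resolve $f$ by blowing up points of $X$, which does not change the groups $A_0(X_L)$. The projection formula shows that $\Gamma\circ\Gamma^t$ acts on each $A_0(Y_L)$ as multiplication by $\deg f$. By Lemma~\ref{lem:generic}, we have
\begin{equation}\label{eq:degree}
\bar\Gamma\,\bar\Gamma^\dagger=\deg f\quad\text{in } F_Y .
\end{equation}
If $f$ is separable, then $\Gamma^*=f^*$ is non-zero on $2$-forms. Hence $\bar\Gamma$ is an isomorphism, and $p$ does not divide $\deg f$. The converse is clear.
\end{proof}

\begin{remark}
Let $p=2$, and let $X$ be the surface of Artin invariant $1$ birational to
$$
w^2=x_0x_1x_2(x_0^3+x_1^3+x_2^3)
$$
(\cite{DK,Sh}). Let $\zeta$ be a primitive cube root of unity. The automorphism $(x_0,w)\mapsto(\zeta x_0,\zeta^2w)$ multiplies the $2$-form by $\zeta^2$. Therefore $A_0(X_{k(X)})\cong\F_4$.
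\end{remark}

\section{Supersingular $K3$ surfaces with isomorphic motives}\label{sec:motives}

\subsection{The criterion}

We prove Theorem~\ref{thm:motive}\,(1). An isomorphism of integral motives induces an isomorphism $V_X\to V_Y$. It is therefore non-zero on $2$-forms.

Conversely, suppose that $\gamma$ is non-zero on $2$-forms. Then $\sigma_X=\sigma_Y=\sigma$. Since $\gamma^t\circ\gamma$ is invertible in $\mathcal C(X,X)$, there is a class $\delta\in\CH^2(Y\times X)$ with $\bar\delta=\bar\gamma^{-1}$.

Choose a basis $v_1,\dots,v_{22}$ of $S_X\dual$ such that
$$
pv_1,\ \dots,\ pv_{2\sigma},\ v_{2\sigma+1},\ \dots,\ v_{22}
$$
is a basis of $S_X$, and choose a similar basis for $Y$. Then $\bar\gamma$ is given by a matrix $A\in GL_{2\sigma}(\F_p)$. Because $2\sigma<22$, there is a block diagonal matrix $\operatorname{diag}(A,B)\in SL_{22}(\F_p)$. We lift it to $SL_{22}(\Z)$. The lift is a group isomorphism $g:S_X\dual\to S_Y\dual$ that maps $S_X$ onto $S_Y$ and induces $\bar\gamma$.

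Now $g-\gamma_*$ maps $S_X\dual$ into $S_Y$. By \eqref{eq:P}, we can modify $\gamma$ by an element of $P(X,Y)$ so that $\nu(\gamma)=(1,1,g)$. In the same way we can arrange that $\nu(\delta)=(1,1,g^{-1})$. Theorem~\ref{thm:disc}\,(1) then gives $\delta\circ\gamma=[\Delta_X]$ and $\gamma\circ\delta=[\Delta_Y]$. \qed

\subsection{The number of surfaces with a given motive}

For the rest of the paper, $p$ is odd. The map $\dagger$ is an automorphism of the field $F_X$ of order at most $2$. Let $F_X^+$ be its fixed field. By \eqref{eq:incl}, the first assertion of Theorem~\ref{thm:motive}\,(2) is contained in the following:

\begin{proposition}\label{prop:two}
Up to isomorphism, there are at most two surfaces $Y$ with $\mathcal H(X,Y)\ne0$. If $F_X^+\ne F_X$, then $X$ is the only one, and $\mathcal C(X,X)=F_X$.
\end{proposition}

\begin{proof}
For a non-zero $g\in\mathcal H(X,Y)$, consider the class of $g^\dagger g$ in the group
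$$
(F_X^+)^\times\big/\{\,a^\dagger a\mid a\in F_X^\times\,\}.
$$
This group has order $2$ if $F_X^+=F_X$. Otherwise it is trivial, since the norm map of finite fields is surjective. Suppose that $g_1\in\mathcal H(X,Y_1)$ and $g_2\in\mathcal H(X,Y_2)$ have the same class, say $g_1^\dagger g_1=a^\dagger g_2^\dagger g_2\,a$. Then $g_2\,a\,g_1^{-1}$ is an isometry that maps $K_{Y_1}$ to $K_{Y_2}$. Hence $Y_1\cong Y_2$ by Theorem~\ref{thm:ogus}\,(1).

Suppose that $F_X^+\neq F_X$, and put $q:=|F_X^+|$. Each $a\in F_X$ with $a^\dagger a=1$ is an isometry of $V_X$. It lifts to an isometry of $S_X$ by \cite[Theorem~1.14.2]{N}, because $S_X$ is indefinite of rank $22\ge2\sigma+2$. After composition with $\pm1$ and with reflections in roots, the lift preserves the ample cone. These reflections act trivially on $V_X$. By Theorem~\ref{thm:ogus}\,(2), one of $\pm a$ is induced by an automorphism of $X$, and so $a\in\mathcal C(X,X)$. There are $q+1$ such elements $a$, while a proper subfield of $F_X$ has at most $q$ elements.
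\end{proof}

\subsection{Kummer surfaces}

Together with part (1), the next proposition completes the proof of Theorem~\ref{thm:motive}.

\begin{proposition}\label{prop:kummer}
Suppose that $\sigma_X=2$.

{\rm(1)} If $F_X\ne\F_p$, then $F_X\cong\F_{p^4}$ and $F_X^+\neq F_X$. This happens for only finitely many $X$.

{\rm(2)} If $F_X=\F_p$, then there is a supersingular $K3$ surface $Y\not\cong X$ with $\mathcal C(X,Y)\ne0$.
\end{proposition}

\begin{proof}
If $F_X\neq\F_p$, then $F_X$ contains an element $a$ of degree $2$ over $\F_p$. By \eqref{eq:adjoint}, we have $a^\dagger=a$. The eigenspaces $\langle e_0,e_2\rangle$ and $\langle e_1,e_3\rangle$ of $a$ are therefore orthogonal, and hence non-degenerate. The first one has exactly two isotropic lines, $ke_0$ and $ke_2$.

There are finitely many triples $(V_X,b,a)$ up to isomorphism, and each leaves finitely many choices for $ke_0$, and hence for $K_X$. The finiteness follows from Theorem~\ref{thm:ogus}\,(1). Moreover $\varphi^2$ interchanges the two isotropic lines, so that $e_4\in ke_0$. For every $\lambda\in\F_{p^4}$, the map $e_i\mapsto\lambda^{p^i}e_i$ then commutes with $\varphi$ and preserves $K_X$. Thus $F_X\cong\F_{p^4}$, and $\dagger$ is non-trivial by \eqref{eq:adjoint}.

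For (2), write $X=\Km(A)$ by Theorem~\ref{thm:ogus}\,(3). Choose an odd prime $\ell$ that is not a square modulo $p$, and an isogeny $A\to A'$ of degree $\ell$. It induces a rational map $X\dashrightarrow Y:=\Km(A')$ of degree $\ell$. By \eqref{eq:degree}, its graph gives a non-zero $g\in\mathcal C(X,Y)$ with $g^\dagger g=\ell$. An isomorphism $Y\cong X$ would turn $g$ into an element $c\in F_X=\F_p$ with $c^2=\ell$, which is impossible.
\end{proof}

\subsection{The integral Tate conjecture}

Let $T(X,Y)$ be the $\Z_p$-submodule of $H^4_{\cris}(X\times Y/W)$ on which Frobenius acts by $p^2$.

\begin{corollary}\label{cor:tate}
Let $p$ be odd. The cycle map $\CH^2(X\times Y)\otimes\Z_p\to T(X,Y)$ is injective. For a given $X$, it is bijective for all but at most two isomorphism classes of $Y$. It is bijective for all $Y$ if $F_X^+\neq F_X$ or if $\sigma_X\le2$.
\end{corollary}

\begin{proof}
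The injectivity follows from Theorem~\ref{thm:disc}\,(1). By the K\"unneth formula and Poincar\'e duality, $T(X,Y)=\Z_p^2\oplus T'$, where $T'$ consists of the linear maps $S_X\otimes\Q_p\to S_Y\otimes\Q_p$ that carry $H_X$ into $H_Y$. By (K2), we have
$$
H_X\cap(S_X\otimes\Q_p)=S_X\otimes\Z_p,
$$
and similarly for $Y$. So an element of $T'$ and its adjoint both preserve the $p$-adic Picard lattices, and we obtain a homomorphism $T'\to\mathcal H(X,Y)$. Its kernel is $S_X\otimes S_Y\otimes\Z_p$. The cycle map is therefore surjective whenever $\mathcal C(X,Y)=\mathcal H(X,Y)$.

By Proposition~\ref{prop:two}, this equality holds for all but at most two $Y$, and for all $Y$ if $F_X^+\ne F_X$. If $\sigma_X=1$, then $\varphi$ interchanges the two isotropic lines of $V_X\otimes k$. As in the proof of Proposition~\ref{prop:kummer}, this gives $F_X\cong\F_{p^2}$ and $F_X^+\neq F_X$. The only remaining case is $\sigma_X=2$ with $F_X=\F_p$. Then each non-zero $\mathcal H(X,Y)$ has order $p$, and it is generated by the diagonal or by the correspondence of Proposition~\ref{prop:kummer}\,(2).
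\end{proof}

\begin{remark}
We do not know whether the inclusion \eqref{eq:incl} is always an equality.
\end{remark}

\end{document}
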